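# A sharp threshold for eliminating chaos by rare impulses in the flexible shaft rotating-lifting system of the mono-silicon crystal puller

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flexible shaft rotating-lifting (FSRL) system of a mono-silicon crystal puller can swing chaotically. Impulses on its rotation speed have been proposed as a remedy that needs no state feedback. The existing design rule removes the zeros of one Melnikov function, and in its examples the impulses occupy about a fifth of the time. We determine when chaos can be removed completely by impulses that occupy an arbitrarily small fraction of the time. For weak damping, the answer is an explicit threshold on the ratio of eccentricity to damping. Below it, a periodic impulse train of arbitrarily small duty cycle makes every solution converge to one of two periodic solutions, and the topological entropy is zero. Above it, every bounded open-loop control of small mean size leaves the entropy positive. The threshold is set by the separatrix through the upright position, rather than by the homoclinic loops used so far. For any eccentricity, speed and subcritical damping, we also show that rare rectangular impulses drive any compact set of states below the upright energy to one stable periodic motion.

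## I. Introduction

Sensitive dependence on initial conditions has been studied in deterministic systems since the work of Lorenz [1]. It is useful in mixing and communication, but in a production plant it usually has to be removed. Some control methods measure the state, such as the OGY method [2] and delayed feedback [3]. Others apply a prescribed signal, such as a resonant parametric perturbation [4] or an excitation of optimized shape [5,6]. Methods of the second kind are commonly designed by making a Melnikov function free of zeros, and the signal acts persistently.

Ren, Zhou and Grebogi [7] modeled the FSRL system and found the Melnikov condition for its homoclinic chaos. Zhou, Grebogi and Ren [8] then added one rectangular impulse per period to the rotation speed and derived an inequality for its amplitude and duration. A bi-directional variant was reported in [9]. The inequality of [8] comes from a first-order calculation on the homoclinic loops of the hanging position. Such a calculation does not exclude other chaotic sets, and it does not determine the fate of all solutions. Moreover, the examples of [8] keep the disk far from its nominal speed for about 20% of the time, although the purpose of using impulses is to disturb crystal growth as little as possible.

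We ask when chaos can be eliminated completely with an arbitrarily small duty cycle. Theorem 1 gives a sharp answer for weak damping, at every nominal speed. Theorem 2 gives a result for compact sets of initial states that needs no small parameter.

Two ideas come from earlier work. The first is to stabilize by occasionally turning an expanded direction into a contracted one. Grishin and Rozov [10] did this for linear systems with pulses that are small in the mean, and it also underlies the Mañé–Bochi argument [11]. The second is the topological description of rotational chaos in pendulums and annulus maps [12–14], together with the counting of stretched curves [15]. Melnikov analysis of a whirling pendulum goes back to Shaw and Wiggins [16]. What we add is the nonlinear, global control construction and the matching impossibility result.

Section II describes the controlled system and the relevant Melnikov function. Section III states and proves the theorems. Section IV gives the conclusions, and the Appendix evaluates the integrals.

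## II. System model and properties of the controlled system

Let $x$ be the swing angle, $A>0$ the eccentricity, $c>0$ the damping and $\Omega>0$ the nominal speed. The controlled system is

$$
\dot x=y,\qquad \dot y=-cy-\sin x+P^2(\sin x\cos x+A\cos\varphi),\qquad \dot\varphi=P=\Omega+u(t). \tag{1}
$$

This is system (2) of [8], with the phase of the eccentric force taken to be the disk angle $\varphi$. We do not approximate $\varphi$ by $\Omega t$, because a speed impulse shifts the disk angle. The state $z=(x,y)$ lies on the cylinder, with $x$ taken modulo $2\pi$.

A *control* is a bounded measurable function $P(t)$ together with an initial disk angle. It is *periodic* if $P$ is periodic and the disk makes a whole number of turns per period. Its *duty cycle* is the fraction of the period during which $P\ne\Omega$.

Under any control, the flow over a time $t$ multiplies areas by $e^{-ct}$. If $|P|\le\bar P$, every solution enters and stays in the annulus

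$$
\mathcal A=\{|y|\le Y\},\qquad Y=\frac{2+(1+A)\bar P^2}{c}.
$$

Let $n(t,\varrho)$ be the largest number of solutions starting in $\mathcal A$ such that any two are more than $\varrho$ apart at some time in $[0,t]$. The topological entropy is

$$
h=\lim_{\varrho\to0}\limsup_{t\to\infty}t^{-1}\log n(t,\varrho).
$$

During a *pause*, $P=0$, the disk angle is frozen and (1) is the damped pendulum. We write $B^t$ for its flow. Each of its solutions tends to the hanging position $o=(0,0)$ or to the upright saddle $\hat o=(\pi,0)$. The basin $\mathcal B$ of $o$ is the complement of the stable curve of $\hat o$. It contains all states with $y^2/2-\cos x<1$.

Put $w=P^2$ and

$$
W(\xi,w)=1-\cos\xi+\tfrac12w\sin^2\xi,\qquad H=\tfrac12y^2-W(x-\pi,w).
$$

When $w$ is Lipschitz,

$$
\dot H=-cy^2+Awy\cos\varphi-\tfrac12\dot w\sin^2x. \tag{2}
$$

At a constant speed $p=\sinh\theta\ge0$ and with $A=c=0$, the level $H=0$ carries two separatrices $\pm(x_p(t),y_p(t))$. Each joins the upright position to itself through a full turn. The Appendix shows that $y_p$ is even and that

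$$
D(p):=\int_{\mathbb R}y_p^2\,dt=4\Big(\cosh\theta+\frac{\theta}{\sinh\theta}\Big)\ge8, \tag{3}
$$

$$
F(p):=p^2\Big|\int_{\mathbb R}y_p\cos pt\,dt\Big|=2\pi p^2\,|\cos(\theta\tanh\theta)|\operatorname{sech}\Big(\frac\pi2\tanh\theta\Big). \tag{4}
$$

Without control, the Melnikov functions of these separatrices are $-cD(\Omega)\pm AF(\Omega)\cos\Omega t_0$. We define

$$
R(p)=D(p)/F(p)\in(0,\infty]. \tag{5}
$$

## III. Impulse control design by the Melnikov method

***Theorem 1.*** *Fix $\Omega>0$ and $a>0$, and let $A=ac$. For all sufficiently small $c>0$ the following statements hold.*

*(i) Suppose $a<R(\Omega)$. For every $\delta>0$ there is a piecewise continuous periodic control, with $|P|\le\Omega+1$ and duty cycle less than $\delta$, that eliminates chaos on the whole cylinder. Precisely, system (1) has one exponentially stable periodic solution and one saddle periodic solution, and every solution converges to one of them. Almost every solution converges to the stable one, and $h=0$.*

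*If $a<R(p)$ for all $p\in(0,\Omega]$, the speed can be chosen continuous with $0\le P\le\Omega$. For $\Omega\le1.2$ this condition follows from $a<R(\Omega)$.*

*(ii) Suppose $a>R(\Omega)$. For every $\bar P\ge\Omega$ there are $\delta_0,h_0>0$ such that $h\ge h_0$ for every control, periodic or not, with*

$$
|P|\le\bar P,\qquad \limsup_{t\to\infty}\frac1t\int_0^t|u|\,ds<\delta_0 .
$$

*In particular, no periodic control with $|P|\le \bar P$ and duty cycle below $\delta_0/(2\bar P)$ eliminates chaos.*

The saddle in (i) cannot be dispensed with. The basin of a stable periodic solution is a topological disk, so it cannot be the whole cylinder.

***Theorem 2.*** *Let $A>0$, $\Omega>0$ and $0<c<2$ be arbitrary. For every compact $\mathcal K\subset\mathcal B$ and every $\delta>0$ there is a periodic train of rectangular impulses, with $P\in\{0,\Omega\}$, $\varphi(0)=0$ and duty cycle less than $\delta$, under which all solutions starting in $\mathcal K$ converge to one exponentially stable periodic solution.*

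We first construct a stable motion with a large basin (Lemma 1). We then show that the remaining solutions cannot return repeatedly to the upright position after leaving it (Lemma 2).

Fix a disk angle $\varphi_0$ with $\cos\varphi_0\ne0$. A *kick* of size $\sigma$ is a speed $P\ge0$ on $[0,1]$ with $\int_0^1P^2dt=\sigma^2$. It turns the disk through an angle $\psi\le\sigma$.

A *family of runs* is a sequence of controls on finite intervals, indexed by all large $n$. The $n$th run turns the disk from $\varphi_0+2\psi$ to $\varphi_0-\psi+2\pi n$. We require that $\sup|P|$, and the time during which $P\neq\Omega$, be bounded independently of $n$.

***Lemma 1.*** *Let $A>0$ and $0<c<2$. Fix a kick of sufficiently small size and a family of runs. For every compact $\mathcal K\subset\mathcal B$ and all $L_0,\delta>0$, there is a periodic control with $\varphi(0)=\varphi_0$ and the following properties:*

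- *It consists of pauses, runs, and kicks started at the angles $\varphi_0-\psi$, $\varphi_0$, $\varphi_0+\psi$ modulo $2\pi$.*
- *Each period begins with a pause of length at least $L_0$, and the duty cycle is less than $\delta$.*
- *All solutions starting in $\mathcal K$ converge to one exponentially stable periodic solution.*

*Proof.* **Step 1: the effect of a kick.** Let $Q_j$, $j=-1,0,1$, be the transition map of the kick started at $\varphi_0+j\psi$. By Gronwall's inequality, $Q_j=B^1+O(\sigma^2)$ in $C^1$. Let $z_e\in\{o,\hat o\}$, and let $\Lambda_e$ be the linearization of the damped pendulum at $z_e$. Since $\sin x\cos x$ vanishes there, variation of constants gives

$$
Q_j(z_e)=z_e+A\cos\varphi_0\int_0^1e^{(1-t)\Lambda_e}\binom01P^2\,dt+O(\sigma^3). \tag{6}
$$

At $o$ the matrix $\Lambda=\Lambda_e$ has eigenvalues $-c/2\pm i\omega$ with $0<\omega<1$. In a real Jordan basis, the vector in the integrand turns through less than one radian. Hence $Q_j(o)=\sigma^2v+O(\sigma^3)$, where $|v|$ is bounded above and below independently of $\sigma$.

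At $\hat o$ the unstable component of the integrand has a fixed sign. So $Q_j(\hat o)$ is close to $\hat o$ but off its local stable curve. Such a point leaves along the unstable curve and falls below the upright energy. Therefore

$$
Q_{-1}(o)\in\mathcal B,\qquad Q_{-1}(\hat o)\in\mathcal B. \tag{7}
$$

**Step 2: exact steering by two waiting times.** For $s=(s_1,s_2)$ put $S_s=B^{s_2}Q_1B^{s_1}Q_0$. At $z=o$ and $s=(1,1)$,

$$
\partial_{s_1}S_s=\sigma^2\Lambda e^{3\Lambda}v+O(\sigma^3),\qquad
\partial_{s_2}S_s=\sigma^2\Lambda(e^{3\Lambda}+e^{\Lambda})v+O(\sigma^3).
$$

These vectors are independent for small $\sigma$, because $0<2\omega<\pi$ and so $e^{2\Lambda}$ has no real eigenvector.

Let $z_*=S_{(1,1)}(o)$. The implicit function theorem gives a smooth function $s(z)$ near $o$ with $s(o)=(1,1)$ and $S_{s(z)}(z)=z_*$. Let $Z(z)$ be the derivative of $S_s$ with respect to the state at $z$, with $s$ held fixed at $s(z)$. It is continuous in $z$, and $\det Z>0$.

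**Step 3: turning the tangent directions.** For $\tau\in[0,2\pi/\omega]$ put $Z_\tau(z)=Z(B^\tau z)\,(B^\tau)'(z)$. We claim that $o$ has a neighborhood $V\subset\mathcal B$ with the following property:

$$
z\in V,\ \det M>0\quad\Longrightarrow\quad \operatorname{tr}\big(Z_\tau(z)M\big)=0\ \text{ for some }\tau\in[0,2\pi/\omega]. \tag{8}
$$

Consider the compact set of real $2\times2$ matrices with $\|M\|=1$ and $\det M\ge0$. For $z=o$, the trace is

$$
\operatorname{tr}\big(e^{\tau\Lambda}MZ(o)\big)=e^{-c\tau/2}(k_1\cos\omega\tau+k_2\sin\omega\tau).
$$

If $k_1=k_2=0$, the nonzero matrix $MZ(o)$ would be symmetric and traceless in the Jordan basis. Its determinant would then be negative, which is impossible. So the trace takes both signs, with a margin that is uniform in $M$ by compactness. The sign change persists for $z$ near $o$, and (8) follows.

**Step 4: a stable cycle of small duty.** Let $G_n$ be the transition map of the $n$th run. The points $G_n(z_*)$ are bounded, so a subsequence converges to some $z_\infty$. The point $B^tz_\infty$ tends to $o$ or $\hat o$. By (7), we can fix $t_1$ and then $t_2$ so that $B^{t_2}Q_{-1}B^{t_1}z_\infty\in V$.

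Put $X_n=Q_{-1}B^{t_1}G_n$. For large $n$ in the subsequence, $\zeta_n=B^{t_2}X_n(z_*)$ lies in $V$. Apply (8) to $\zeta_n$ and $M=(B^{t_2}X_n)'(z_*)$. With the resulting $\tau$, define

$$
\Psi=S_{s(B^\tau\zeta_n)}\,B^{\tau+t_2}X_n .
$$

All durations here are fixed numbers, so $\Psi$ is the transition map of an open-loop control. It turns the disk through $2\pi n$ and fixes $z_*$.

The matrix $\Psi'(z_*)$ has trace zero and determinant in $(0,1)$. Its eigenvalues therefore lie inside the unit circle. The time with $P\ne\Omega$ in this cycle is bounded independently of $n$, while the length of the cycle tends to infinity. Fix $n$ so that the duty cycle of $\Psi$ is below $\delta/2$.

**Step 5: enlarging the basin.** There is a neighborhood $U$ of $z_*$ on which $\Psi^k$ converges in $C^1$ to the constant $z_*$. Let $\mathcal K'$ be the union of $\mathcal K$ and a small closed ball in $\mathcal B$ centered at $X_n(z_*)$. Choose $L\ge L_0$ with $S_{(1,1)}B^L(\mathcal K')\subset U$, and take as period map

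$$
\Pi=X_n\,\Psi^k\,S_{(1,1)}\,B^L .
$$

The disk makes $n(k+1)$ turns per period. As $k\to\infty$, the map $\Pi$ converges in $C^1$ on $\mathcal K'$ to the constant $X_n(z_*)$. For large $k$ it thus maps $\mathcal K'$ into the ball and contracts the ball. For large $k$ the duty cycle is also below $\delta$. ∎

*Proof of Theorem 2.* Take $\varphi_0=0$. Use the kick with $P=\Omega$ on $[0,\sigma^2/\Omega^2]$ and $P=0$ afterwards. Use the runs with $P=\Omega$ for a time $(2\pi n-3\psi)/\Omega$. Lemma 1 gives the result. ∎

We now let $A=ac$ and introduce constants that do not depend on $c$:

$$
\bar w=(\Omega+1)^2,\qquad \mu=\min\Big\{1,\frac1{2a\bar w}\Big\},\qquad \nu=(2\pi a\bar w+4)\sqrt{4+\bar w}.
$$

Let $\mathcal N=\{|x-\pi|+|y|<c\}$.

***Lemma 2.*** *For each $m\in(0,1]$ there is $T>0$ such that the following holds for all small $c$. Consider a periodic control for which $w=P^2$ is Lipschitz, $w\le\bar w$ and $-c^2\le\dot w\le\nu c$. Suppose that on every time interval of length $T$ at least one of these conditions holds throughout:*

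- *(α) $|P-p|\le\sqrt c$ for a constant $p\in[0,\Omega]$ with $D(p)-aF(p)\ge4m$;*
- *(β) $|\cos\varphi|\le\mu$;*
- *(γ) $\dot w=\nu c$.*

*Then (1) has a saddle periodic solution $x_*=\pi+O(c)$. Every solution that visits $\mathcal N$ at arbitrarily late times converges to it.*

*Proof.* **The upright solution.** Write $g(x)=w\sin x\cos x-\sin x$, so that $\ddot x+c\dot x=g(x)+Aw\cos\varphi$. We have $g(\pi)=0$ and $g_x\ge1/2$ for $|x-\pi|\le\pi/4$. Thus the constants $\pi\mp2A\bar w$ are ordered lower and upper solutions, and a periodic solution $x_*$ lies between them [17].

The equation gives $\|\ddot x_*\|_\infty\le c\|\dot x_*\|_\infty+O(c)$. Together with $\|\dot x_*\|_\infty\le2\|x_*-\pi\|_\infty+\|\ddot x_*\|_\infty$, this yields $\dot x_*=O(c)$. These bounds are uniform in the control.

Since $g_x\ge1/2$, the variational equation has an exponentially growing solution. The product of the multipliers is less than one, so $x_*$ is a saddle.

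For any solution put $\xi=x-x_*$ (mod $2\pi$), $\eta=\dot\xi$ and

$$
E=\tfrac12\eta^2-W(\xi,w),\qquad b=mc .
$$

We choose a small $r>0$ first, then $T$, and then $c$. The constants $C$ below depend only on $a$ and $\Omega$.

A *stay* is a maximal time interval with $|\xi|\le r$. An *excursion* is a maximal time interval with $|\xi|>r$. The *band* is the set $|E|\le2b$.

**(a) On a stay that meets the band, $E$ varies by less than $b/2$.** During a stay,

$$
\dot E=\eta\,[g(x_*+\xi)-g(x_*)-g(\pi+\xi)]-c\eta^2-\tfrac12\dot w\sin^2\xi .
$$

The bracket is at most $Cc|\xi|$ in modulus, so $|\dot E|\le Cc(\xi^2+\eta^2)$. We also have

$$
\frac{d}{dt}\Big(\xi\eta+\frac c2\xi^2\Big)=\eta^2+\xi\,[g(x_*+\xi)-g(x_*)]\ge\eta^2+\tfrac12\xi^2 . \tag{9}
$$

As long as $|E|\le3b$, we have $|\eta|\le Cr$. Then (9) bounds $\int(\xi^2+\eta^2)\,dt$ by $Cr^2$, however long the interval is. So $E$ varies by at most $Ccr^2$, which is less than $b/2$ for small $r$. By continuity, a stay that meets the band never leaves $|E|\le3b$. This proves (a).

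**(b) Over an excursion that meets the band, $E$ decreases by at least $3b$.** Take a time in the excursion at which $|E|\le2b$, and let $w_0$ be the value of $w$ at that time. The state is then $O(c)$-close to a separatrix $(x_0,y_0)$ of the conservative system with $w=w_0$.

This separatrix crosses $|x-\pi|=r$ transversally. It spends a bounded time in $|x-\pi|>r$, and we let $T$ exceed this bound by one for all $w_0\in[0,\bar w]$. By continuous dependence, the excursion follows the separatrix within $O(c)$ and lasts less than $T$.

At its two ends, $|E-H|\le Ccr$. Integrating (2) over the excursion therefore gives

$$
\frac{\Delta E}{c}\le-\int y_0^2\,dt+aw_0\int y_0\cos\varphi\,dt-\frac1{2c}\int\dot w\sin^2x\,dt+Cr+o(1) \tag{10}
$$

as $c\to0$. Extending the first two integrals to the whole separatrix changes them by at most $Cr+o(1)$, because its tails have $\int|y_0|\,dt=2r$. The third term is always at most $O(c)$. We treat the three conditions in turn.

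Under (α), $w_0=p^2+o(1)$ and $\varphi=\mathrm{const}+pt+o(1)$ on the excursion. The first two terms then contribute at most $-D(p)+aF(p)\le-4m$.

Under (β), they contribute at most $-8+2\pi a\bar w\mu<-4$.

Under (γ), we use $|y_0|\le\sqrt{4+\bar w}$ and $\int_{-\pi}^{\pi}\sin^2x\,dx=\pi$. For small $r$ and $c$ these give $\int\sin^2x\,dt\ge3/\sqrt{4+\bar w}$. The three terms then contribute at most

$$
2\pi a\bar w-\frac{3\nu}{2\sqrt{4+\bar w}}<-4 .
$$

In each case $\Delta E/c\le-4m+Cr+o(1)\le-3m$. This proves (b).

**No return.** In $\mathcal N$ we have $|\xi|<r$ and $|E|=O(c^2)<b/2$. Suppose a solution is in $\mathcal N$ at times $t'<t''$ and makes an excursion in between. By (a), $E<b$ at the start of the first excursion after $t'$.

Now go backwards from $t''$. If $E>-b$ at some time in a stay, then $E>-2b$ at the beginning of that stay. Indeed, either (a) applies or the stay lies above the band.

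If $E>-2b$ at the end of an excursion, then $E>b$ at its start. Indeed, either (b) applies or the excursion lies above the band.

Crossings of $|\xi|=r$ with $E\ge-2b$ are transversal, so they cannot accumulate. After finitely many steps we find $E>b$ at the start of the first excursion after $t'$. This is a contradiction.

A solution that visits $\mathcal N$ at arbitrarily late times therefore satisfies $|\xi|\le r$ from its first visit on. By (9), $\xi^2+\eta^2$ is integrable on a half-line. Its derivative is bounded, so it tends to zero. ∎

*Proof of Theorem 1(i).* **The impulse.** Put $4m=\min\{4,\,D(\Omega)-aF(\Omega)\}>0$. Take $T$ from Lemma 2 and fix a small $c$.

Let $\mathcal I=[\pi/2-\mu,\pi/2+\mu]$ modulo $2\pi$, so that (β) holds while $\varphi\in\mathcal I$. Take $\varphi_0=\pi/2-\mu/2$ and the kick $P^2=4\sigma^2\min(t,1-t)$. For small $\sigma$, all kicks take place in $\mathcal I$ and have $|\dot w|\le c^2$.

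By *rocking* we mean $P=\pm\sqrt w$, with the sign reversed whenever $\varphi$ reaches an end of $\mathcal I$. The $n$th run has five stages.

1. Rock while $w$ rises from $0$ to $\Omega^2-2T\nu c$ at the rate $c^2$.
2. Raise $w$ to $\Omega^2$ at the rate $\nu c$, which takes a time $2T$. Rock in the first half, and set $P=+\sqrt w$ in the second half.
3. Keep $P=\Omega$.
4. Raise $w$ at the rate $\nu c$ for a further time $2T$. Set $P=+\sqrt w$ in the first half, and rock in the second half. Choose the length of stage 3 so that $\varphi=\pi/2+2\pi n$ at the midpoint of stage 4.
5. Rock while $w$ falls to $0$ at the rate $c^2$. Then turn the disk within $\mathcal I$ to the angle $\varphi_0-\psi+2\pi n$, keeping $|\dot w|\le c^2$ and ending with $P=0$.

The purpose of raising $w$ in stages 2 and 4 is seen in (2). It removes energy while the eccentric force is being switched on or off.

Only the length of stage 3 depends on $n$, so this is a family of runs. Any periodic concatenation of the kind given by Lemma 1 satisfies the hypotheses of Lemma 2. An interval of length $T$ that contains the midpoint of stage 2 or 4 satisfies (γ). Any other such interval either lies between these two midpoints and satisfies (α) with $p=\Omega$, or satisfies (β).

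**Convergence of all solutions.** Take $\bar P=\Omega+1$ in the definition of $\mathcal A$. Let $\mathcal U=\{y^2/2-\cos x<0\}$. Its closure is a compact subset of $\mathcal B$ and is forward invariant under $B^t$.

During a pause, every point of $\mathcal A$ eventually enters the open set $\mathcal U\cup\mathcal N$. By compactness, this happens within a common time $L_0$. Apply Lemma 1 with this $L_0$ and with $\mathcal K=B^{-L_0}(\overline{\mathcal U})$.

Every solution eventually lies in $\mathcal A$. If it is in $\mathcal K$ at the start of some period, it converges to the stable periodic solution. Otherwise it visits $\mathcal N$ during the opening pause of every late period. By Lemma 2, it then converges to the saddle.

The stable set of the saddle is a smooth curve and has zero area. The period map on $\mathcal A$ has only two recurrent points. Its invariant measures therefore have zero entropy, and the variational principle [18] gives $h=0$.

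**Control without reversal.** Suppose $a<R(p)$ on $(0,\Omega]$. Put

$$
4m=\min\Big\{4,\ \min_{0\le p\le\Omega}\big(D(p)-aF(p)\big)\Big\}>0 .
$$

Keep the same form of kick. Use trapezoidal runs, in which $P$ rises from $0$ to $\Omega$ with slope $c^3$, stays at $\Omega$, and falls back with slope $-c^3$. For small $c$ and $\sigma$, condition (α) holds on every interval of length $T$, and $|\dot w|\le c^2$. The convergence argument is unchanged. Finally, the Appendix shows that $R$ is decreasing on $(0,1.2]$. ∎

*Proof of Theorem 1(ii).* We work in the plane, without reducing $x$ modulo $2\pi$. Let $\Pi_0$ be the one-revolution map of the uncontrolled system, started at $\varphi=0$. Let $O_j$ be its saddle fixed point near $(\pi+2\pi j,0)$.

Since $a>R(\Omega)$, both Melnikov functions have simple zeros. By Melnikov's theorem [19], for small $c$ the curve $W^u(O_0)$ crosses $W^s(O_1)$ and $W^s(O_{-1})$ transversally.

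The inclination lemma [18] states that the backward iterates of a curve crossing the unstable manifold of a saddle transversally approximate, in $C^1$, every compact arc of its stable manifold. By translation and induction on $|j|$, every $W^s(O_j)$ thus contains arcs arbitrarily close to any given compact arc of $W^s(O_0)$.

**Step 1: the stable manifolds cross the annulus.** Let $q$ be a transversal intersection of $W^u(O_0)$ and $W^s(O_1)$. The two arcs of these manifolds from $q$ to $\Pi_0q$ are different, so their union contains a Jordan curve. The area enclosed by its $n$th preimage grows exponentially in $n$.

Suppose $y$ were bounded on $W^s(O_1)$. Then $y$ would be bounded on all these preimages, and $x$ would change by a bounded amount per iterate. The $n$th preimage would lie in a rectangle of area $O(n)$, which is impossible. So $y$ is unbounded on $W^s(O_1)$, and hence on $W^s(O_0)$.

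The symmetry $x(t)\mapsto2\pi-x(t+\pi/\Omega)$ preserves the unique periodic solution near $\pi$. It therefore maps $W^s(O_0)$ to itself, and it sends $y$ to $-e^{-\pi c/\Omega}y+O(1)$. So $y$ is unbounded in both directions on $W^s(O_0)$.

Consequently there is $d>0$ such that each $W^s(O_j)$ contains a compact arc $\Gamma_j$ that lies in $|x|<d$ and joins $y<-Y$ to $y>Y$.

**Step 2: long curves spread.** Say that a curve in $\mathcal A$ *covers* an interval if its projection to the $x$-axis contains that interval.

Suppose a curve covers $[x_1,x_2]$, where $x_2-x_1\ge2d+2\pi$. Then it meets a translate $\Gamma_j+(2\pi l,0)$ with $2\pi l\ge x_2-d-2\pi$. The intersection point converges to the orbit of $O_{j+l}$, at a rate that depends only on $j$. For large $j$ it ends far to the right of $x_2$. Using $\Gamma_{-j}$ gives a point that ends far to the left of $x_1$.

If the disk starts at another angle, it reaches the angle $0$ while $x$ changes by at most $2\pi Y/\Omega$. Hence there are $\ell,\Theta>0$ with the following property, for every initial disk angle. If a curve covers $[x_1,x_2]$ and $x_2-x_1\ge\ell$, then after a time $\Theta$ without control it covers $[x_1-2,x_2+2]$.

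**Step 3: rare control cannot stop the spreading.** Divide time into blocks of length $\Theta$. By Gronwall's inequality there is $\varepsilon>0$ such that a control with $\int|u|\,dt\le\varepsilon$ on a block changes the final value of $x$ by less than $1$. Call such a block *good*, and the others *bad*.

In a good block, each end of a covered interval of length at least $\ell$ advances by $1$. In a bad block it retreats by at most $Y\Theta$.

Among the first $n$ blocks, let $f(n)$ be the number of good blocks minus $Y\Theta$ times the number of bad blocks. Take

$$
\delta_0=\frac{\varepsilon}{2\Theta(1+Y\Theta)} .
$$

For large $n$ there are at most $n/[2(1+Y\Theta)]$ bad blocks, so $f(n)\ge n/2$.

Put $\Delta=\ell+\pi+1$, and let $n_i$ be the last $n$ with $f(n)\le i\Delta$. Since $f$ rises by at most one per block,

$$
f(n_i)>i\Delta-1,\qquad f(n)>f(n_i)\ \text{ for } n>n_i .
$$

Also, $n_i\le2i\Delta$ for large $i$.

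Take a curve that covers an interval of length $\ell$ at time $n_i\Theta$. At the end of each later block it still covers an interval of length at least $\ell$. At time $n_{i+1}\Theta$ it covers one of length $\ell+2(\Delta-1)\ge2\ell+2\pi$. It then contains two subcurves whose projections are intervals of length $\ell$, a distance $2\pi$ apart.

Start with a segment of the line $y=0$ whose image at time $n_0\Theta$ covers an interval of length $\ell$. Repeating the splitting gives $2^i$ solutions, any two of which differ in $x$ by at least $2\pi$ at some time up to $n_i\Theta$.

A fixed proportion of these solutions start within distance $1$ of each other. Any two such solutions differ in $x$ by exactly $\pi$ at some time, so they are separated on the cylinder. Therefore

$$
h\ge h_0:=\frac{\log2}{2\Delta\Theta}>0. \qquad ∎
$$

The range covered by Theorem 1(i) contains chaotic systems. For $\Omega>1$ and small $c$, the uncontrolled system has a horseshoe near the hanging position once $A/c$ exceeds the homoclinic threshold of [7], Eq. (14). Evaluating that formula and (5) at the two speeds used in [8] gives:

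| $\Omega$ | Homoclinic threshold of [7] | $R(\Omega)$ | $A/c$ in the examples of [8] |
|---|---|---|---|
| 1.1 | 0.72 | 2.85 | 2 |
| 1.2 | 0.61 | 2.73 | 1.33 to 1.6 |

Between the two thresholds, the uncontrolled system is chaotic, yet arbitrarily rare braking impulses remove all chaos. Theorem 1 requires small $c$, and we have not shown that the values $c=0.1$ to $0.2$ used in [8] are small enough. Theorem 2 applies to those values as they stand.

## IV. Conclusions

For the weakly damped FSRL system, $A/c=R(\Omega)$ is the sharp limit of chaos elimination by rare impulses of bounded amplitude. Below it, every solution can be made asymptotically periodic while the disk keeps its nominal speed for almost all of the time. Above it, the shaft can turn over the top chaotically, and no bounded open-loop control of small mean size removes this motion. Without any assumption of weak forcing, rare rectangular impulses still bring any compact subset of $\mathcal B$ to one stable periodic motion when $0<c<2$.

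These are existence results for the model. The impulse trains have long periods, and their timing depends on $A$, $c$ and the disk angle. We have not estimated the timing tolerance, which may be very small, or the swing amplitude of the stable motion. The borderline case $A/c=R(\Omega)$ and the exact threshold at finite damping remain open.

## Appendix

**The integrals (3) and (4).** Let $p=\sinh\theta$ and $\lambda=\cosh\theta$. On the level $H=0$,

$$
y^2=4\cos^2(x/2)\,\big[1+p^2\sin^2(x/2)\big].
$$

This is solved by $\tan(x_p/2)=\lambda^{-1}\sinh\lambda t$, which gives

$$
y_p=\frac{2\lambda^2\cosh\lambda t}{\cosh^2\lambda t+p^2}
=\lambda\big[\operatorname{sech}(\lambda t-\theta)+\operatorname{sech}(\lambda t+\theta)\big]. \tag{A1}
$$

We use the standard integrals

$$
\int_{\mathbb R}e^{iks}\operatorname{sech}s\,ds=\pi\operatorname{sech}\frac{\pi k}2,\qquad
\int_{\mathbb R}\operatorname{sech}(s-\theta)\operatorname{sech}(s+\theta)\,ds=\frac{4\theta}{\sinh2\theta}.
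$$

The first, with $k=p/\lambda=\tanh\theta$, gives (4). The second, together with $\int\operatorname{sech}^2s\,ds=2$, gives (3). Since $\theta/\sinh\theta\ge1/\cosh\theta$, we have $D\ge8$.

**Monotonicity of $R$ on $(0,1.2]$.** Put $\chi=\tanh\theta$. On this range $\theta<1.016$ and $\chi<0.769$, so $\theta\chi<\pi/4$. We use three bounds.

- The derivative $(\theta\chi)'=\chi+\theta(1-\chi^2)$ is increasing on this range and is less than $1.19$ at its right end.
- We have $D'/D\le\frac12\sinh\theta\le0.6$, where the prime denotes $d/d\theta$.
- We have $\frac\pi2\chi(1-\chi^2)\le\pi/(3\sqrt3)<0.605$.

Therefore

$$
\begin{aligned}
\chi\,\frac{d}{d\theta}\log\frac FD
&=2-\chi(\theta\chi)'\tan(\theta\chi)-\frac\pi2\chi(1-\chi^2)\tanh\frac{\pi\chi}2-\chi\frac{D'}D\\
&>2-0.916-0.605-0.462>0 .
\end{aligned}
$$

Hence $R=D/F$ is decreasing on $(0,1.2]$.

## References

[1] E. N. Lorenz, J. Atmos. Sci. **20**, 130 (1963).

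[2] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[3] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[4] R. Lima and M. Pettini, Phys. Rev. A **41**, 726 (1990).

[5] S. Lenci and G. Rega, Optimal control of nonregular dynamics in a Duffing oscillator, Nonlinear Dyn. **33**, 71 (2003).

[6] P. J. Martínez et al., Identification of minimal parameters for optimal suppression of chaos in dissipative driven systems, Sci. Rep. **7**, 17988 (2017).

[7] H.-P. Ren, Z.-X. Zhou and C. Grebogi, Nonlinear Dyn. **102**, 771 (2020); equation numbers refer to arXiv:1911.06979.

[8] Z.-X. Zhou, C. Grebogi and H.-P. Ren, Impulse control of chaos in the flexible shaft rotating-lifting system of the mono-silicon crystal puller, arXiv:2003.05144; published as Parameter impulse control of chaos in crystal growth process, J. Cryst. Growth **563**, 126079 (2021). We refer to the arXiv version.

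[9] Z.-X. Zhou, H.-P. Ren and C. Grebogi, Bi-directional impulse chaos control in crystal growth, Chaos **31**, 053106 (2021).

[10] S. A. Grishin and N. Kh. Rozov, Autom. Remote Control **36**, 1940 (1975).

[11] J. Bochi, Genericity of zero Lyapunov exponents, Ergodic Theory Dynam. Systems **22**, 1667 (2002).

[12] J. H. Hubbard, Amer. Math. Monthly **106**, 741 (1999).

[13] A. Passeggi, R. Potrie and M. Sambarino, Rotation intervals and entropy on attracting annular continua, Geom. Topol. **22**, 2145 (2018).

[14] M. J. Capiński, S. Llavayol and A. Passeggi, Rotational chaos in the driven pendulum, arXiv:2611.29608.

[15] J. Kennedy and J. A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[16] S. W. Shaw and S. Wiggins, Chaotic dynamics of a whirling pendulum, Physica D **31**, 190 (1988).

[17] C. De Coster and P. Habets, *Two-Point Boundary Value Problems: Lower and Upper Solutions* (Elsevier, 2006).

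[18] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[19] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sec. 4.5.
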